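\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Estimates of tempered stable kernels\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-sided estimates of transition probabilities are proved, for all times, for
processes whose jump kernel is only measurable and comparable with a stable or
exponentially tempered L\'evy density. Reversibility is not assumed. The
transition probability is comparable with the L\'evy transition density times a
locally normalized invariant measure, as in Escauriaza's theorem for diffusions.
Estimates of this form fail for the cylindrical stable and the layered stable
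L\'evy measures.
\end{abstract}

\section{Introduction and main results}\label{s:intro}

Fix a symmetric L\'evy measure $\nu$ on $\R$ and put
$\Phi(\xi)=\int(1-\cos(\xi\cdot y))\nu(dy)$. By $Z$ we denote the L\'evy process
with exponent $\Phi$, and by $p_t$ its transition density. We study the operator
$$
 Lf(x)=\frac12\int \Delta_yf(x)\,a(x,y)\,\nu(dy),\qquad
 \Delta_yf(x)=f(x+y)+f(x-y)-2f(x),
$$
where $a$ is a Borel function with $a(x,y)=a(x,-y)$ and
$\Lambda^{-1}\le a\le\Lambda$. A strong Markov process $(X_t,P^x)$ with
c\`adl\`ag paths in $\R$ is called {\it admissible} if, for such an $a$,
$f(X_t)-\int_0^tLf(X_s)ds$ is a martingale for all $f\in C_b^2$ and all $x$. Its
transition probabilities are denoted by $P_t(x,dy)$. Admissible processes exist,
for instance, when $a$ is continuous in $x$ (\cite[Section 4.5]{EK}). We use
neither continuity of $a$ nor uniqueness of $X$.

For $a\equiv1$ we have $X=Z$. Estimates of $p_t$ were obtained by T.~Watanabe
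\cite{W} in the stable case, and by P.~Sztonyk \cite{Sz} for classes of tempered
\cite{Ros} and layered \cite{HK} stable processes; see also \cite{KS1}. Such
estimates have been carried over to variable coefficients in two situations. For
processes reversible with respect to the Lebesgue measure the coefficients may be
measurable, as in the work of Z.-Q.~Chen, P.~Kim and T.~Kumagai \cite{CK,CKK} and
of M.~Kassmann, K.-Y.~Kim and T.~Kumagai \cite{KKK}. Without reversibility one
assumes regularity of $a$ in $x$ and uses a parametrix \cite{CZ,GS,BKS}.

If both assumptions are dropped, the Lebesgue measure is no longer the right
reference. For diffusions with measurable coefficients the Gaussian bounds fail.
L.~Escauriaza \cite{E}, building on \cite{Ba,FS}, showed that they are restored
when the Lebesgue measure is replaced with a normalized invariant measure, and
S.~Mustapha \cite{M} did the same for random walks with bounded range. Jump
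operators can be more singular: Y.~Jiang and L.~Xu \cite{JX} recently found an
operator $L$ with $\nu(dy)=|y|^{-d-\alpha}dy$ which satisfies no
Aleksandrov--Bakelman--Pucci estimate in $L^p$, $p<\infty$.

The aim of this paper is to prove Escauriaza's theorem for stable and tempered
stable jump kernels, and to show where it ceases to hold. As in \cite{Sz}, we fix
$\alpha\in(0,2)$ and $\beta\in(0,2]$ to describe small and large jumps. We always
assume that
\begin{equation}\label{A1}
 \Phi(\xi)\approx|\xi|^\alpha\ \mbox{ for }|\xi|\ge1,\qquad
 \Phi(\xi)\approx|\xi|^\beta\ \mbox{ for }|\xi|\le1 .
\end{equation}
Let $\tau(r)=r^\alpha$ for $r\le1$, $\tau(r)=r^\beta$ for $r\ge1$, and
$r_t=\tau^{-1}(t)$. The second assumption is that $\nu$ has a density $\nu(y)$
and that, for some $\delta\in(0,1)$ and all $0<r\le|y|/2$,
\begin{equation}\label{A2}
 B(y,r)\mbox{ contains a ball of radius }\delta r\mbox{ on which }
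 \nu\ge\delta\,\nu(y).
\end{equation}
The third one is needed only if $\beta=2$: for every $n$,
\begin{equation}\label{A3}
 \nu(y)\le c(n)\,r^{-n}\,\nu(B(y,r)),\qquad 1\le r\le|y|/2 .
\end{equation}
These conditions hold for the isotropic stable, relativistic, exponentially
tempered and truncated L\'evy densities, also when jumps are restricted to a
double cone (see Section \ref{s:ex}).

\begin{theorem}\label{T1}
Assume \eqref{A1}, \eqref{A2} and, if $\beta=2$, \eqref{A3}. Then every admissible
process has a nonzero invariant Radon measure $W$, unique up to a constant factor.
The measure $W$ is doubling. With $W_t(y)=r_t^{-d}\,W(B(y,r_t))$ we have, for all
$t>0$ and $x\in\R$,
\begin{equation}\label{main}
 C^{-1}p_{t/(24\Lambda)}(y-x)\,\frac{W(dy)}{W_t(y)}
 \ \le\ P_t(x,dy)\ \le\
 C\,p_{5\Lambda t}(y-x)\,\frac{W(dy)}{W_t(y)} .
\end{equation}
The constant $C$ and the doubling constant depend only on $\nu$ and $\Lambda$.
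\end{theorem}

So one measure carries all the irregularity of the coefficients, at every scale.
For $\nu(y)=|y|^{-d-\alpha}$, which gives the class of L.~Caffarelli and
L.~Silvestre \cite{CS}, the theorem reads
$$
 P_t(x,dy)\approx\bigl(1+t^{-1/\alpha}|x-y|\bigr)^{-d-\alpha}\,
 \frac{W(dy)}{W(B(y,t^{1/\alpha}))}.
$$
By \eqref{main}, all the measures $P_t(x,\cdot)$ are equivalent to $W$. They have
densities obeying the bounds of the L\'evy case exactly when $W$ is comparable
with the Lebesgue measure (Corollary \ref{C}).

The proof uses a Harnack inequality valid at all scales. For $z=(t,x)$ let $P^z$
be the law of $V_s=(t-s,X_s)$ with $X_0=x$, and let $\sigma_D$ be the exit time of
$V$ from $D\subset\mathbb{R}^{1+d}$. A bounded measurable function $u$ on
$\mathbb{R}^{1+d}$ is {\it caloric} in $D$ if $u(z)=E^zu(V_\sigma)$ for all
$z\in D$ and all bounded stopping times $\sigma\le\sigma_D$.

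\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1} there is $C=C(\nu,\Lambda)$ with the
following property. If $r>0$, $\tau=\tau(r)$, and $u\ge0$ is caloric in
$(0,5\tau]\times B(x,2r)$, then
$$
 \sup_{[\tau,2\tau]\times B(x,r)}u\le C\inf_{[4\tau,5\tau]\times B(x,r)}u .
$$
\end{theorem}

An estimate of the form \eqref{main}, with any measure independent of $x$ in place
of $W(dy)/W_t(y)$, implies
\begin{equation}\label{ratio}
 P_t(x,dy)\le C_1\,\frac{p_{C_2t}(y-x)}{p_{C_3t}(y-x')}\,P_t(x',dy),
 \qquad t>0,\ x,x'\in\R .
\end{equation}
The next theorem shows that neither \eqref{A2} nor \eqref{A3} can be omitted.

\begin{theorem}\label{T3}
Let $d\ge2$ and $\alpha\in(0,2)$.

{\rm (a)} Let $\nu$ be the sum of the measures $|s|^{-1-\alpha}ds$ on the
coordinate axes. There is $\Lambda$ such that no constants $C_1,C_2,C_3$ make
\eqref{ratio} true for all admissible processes.

{\rm (b)} Let $\nu(y)=|y|^{-d-\alpha}(1+|y|)^{-m}$ with $m>2-\alpha$. There is an
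admissible process for which \eqref{ratio} fails for all $C_1,C_2,C_3$.
\end{theorem}

Part (a) contrasts with the reversible case, where the estimates for this $\nu$
are stable \cite{KKK}. We do not obtain a necessary and sufficient condition for
\eqref{main}, and (a) is the only singular L\'evy measure that we treat.

Some related results should be mentioned. For $\nu(y)=|y|^{-d-\alpha}$, Harnack
inequalities are due to R.~Bass and D.~Levin \cite{BL} and to \cite{CS} in the
elliptic case, and to H.~Chang-Lara and G.~D\'avila \cite{CD} in the parabolic
case. H\"older estimates for kernels of order $\alpha$ which may vanish on large
sets are given in \cite{SS}. Our passage from a growth lemma to Theorem \ref{T2}
follows the scheme of N.~Krylov and M.~Safonov \cite{KrS} and of \cite{BL}. The
idea of integrating a Harnack inequality against an invariant measure is
Escauriaza's. What has to be added for tempered jumps is a growth lemma in the
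Gaussian range (Lemma \ref{Lgrow}), and control of the jumps which land directly
on the target (Lemma \ref{Lkey}). It is this last step that breaks down in Theorem
\ref{T3}. We know of no earlier estimate of the form \eqref{main} for nonlocal
operators with measurable coefficients.

Section \ref{s:av} deals with probabilities of balls and Section \ref{s:H} with
caloric functions. Theorems \ref{T1} and \ref{T2} are proved in Section
\ref{s:pf}. Section \ref{s:ex} contains examples and the proof of Theorem
\ref{T3}.

Constants $c,c_1,\dots$ are positive and finite, may vary between occurrences, and
depend only on $\nu$, $\Lambda$ and on parameters shown in parentheses. The
relation $f\approx g$ means that $f/g$ lies between two such constants.

\section{Probabilities of balls}\label{s:av}

Apart from the last assertion of Lemma \ref{Lnu}, this section uses only
\eqref{A1}. Note that
$\lambda^{\alpha\vee\beta}\le\tau(\lambda r)/\tau(r)\le\lambda^{\alpha\wedge\beta}$
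for $\lambda\le1$.

\begin{lemma}\label{Lnu}
For $r>0$ and $|\theta|=1$,
\begin{equation}\label{mom}
 \int\Bigl(1\wedge\frac{|y|^2}{r^2}\Bigr)\nu(dy)\le\frac{c}{\tau(r)},\qquad
 \int_{|y|\le r}(\theta\cdot y)^2\nu(dy)\ge\frac{r^2}{c\,\tau(r)}.
\end{equation}
Suppose that \eqref{A2} holds, $M\ge1$, and either $\beta<2$ or $r\le M$. Then
there are $\varepsilon=\varepsilon(M)>0$ and $y_0$ with
$3\varepsilon r\le|y_0|\le r/\varepsilon$ such that
$\nu\ge\varepsilon r^{-d}/\tau(r)$ on $B(y_0,2\varepsilon r)$.
\end{lemma}

\begin{proof}
The first inequality follows by averaging $\Phi$ over $B(0,1/r)$. For the second,
take $K$ large in
$$
 \frac{cK^{\alpha\wedge\beta}}{\tau(r)}\le\Phi(K\theta/r)
 \le\frac{K^2}{r^2}\int_{|y|\le r}(\theta\cdot y)^2\nu(dy)+2\nu(|y|>r).
$$
In the last assertion we may assume that $\beta<2$ or $r\le1$, since for
$1<r\le M$ the ball for $r=1$ will do. By \eqref{mom}, the sets $|y|\le r/K$ and
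$|y|\ge Kr$ then contribute at most a half of $\Phi(\theta/r)$ if $K$ is large.
Hence $\nu(y)\ge cr^{-d}/\tau(r)$ for some $y$ with $r/K<|y|<Kr$. Apply \eqref{A2}
to $B(y,|y|/2)$.
\end{proof}

We use standard consequences of the martingale problem (cf.\ \cite{BL}): Dynkin's
formula for functions of $(s,X_s)$, the L\'evy system formula with the jump kernel
$a(x,y)\nu(dy)$, and the following bound, which comes from \eqref{mom} and a
smooth cut-off function:
\begin{equation}\label{exit}
 P^x\bigl(\sup\nolimits_{s\le t}|X_s-x|\ge r\bigr)\le ct/\tau(r).
\end{equation}

\begin{lemma}\label{Ltube}
Let $\gamma:[0,t]\to\R$ be piecewise linear, with $\gamma(0)=x$ and
$|\gamma'|\le vr/\tau(r)$. Then
$$
 P^x\bigl(|X_s-\gamma(s)|<r\mbox{ for all }s\le t\bigr)
 \ge\exp\bigl(-c(1+v^2)\,t/\tau(r)\bigr).
$$
\end{lemma}

\begin{proof}
Let $\psi(\xi)=(1-|\xi|^2)_+^3$ and suppose that $h=1-|\xi|^2>0$. Then
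$\psi(\xi\pm y)=(h-|y|^2\mp2\xi\cdot y)_+^3$. We have $(h+b)_+^3\ge h^3+3h^2b$ for
all $b$, and for $b\ge0$ the term $3hb^2$ may be added on the right. Therefore
$$
 \Delta_y\psi(\xi)\ge3h(\xi\cdot y)^2\ind_{\{|\xi\cdot y|\ge|y|^2\}}
 -6h^2(1\wedge|y|^2).
$$
The first term is nonnegative and at least $3h((\xi\cdot y)^2-|y|^4)$. Replace $y$
with $y/r$ and integrate this term over $|y|\le\varepsilon r$. By \eqref{mom} the
result is at least $ch/\tau(r)$, if $|\xi|\ge1/2$ and $\varepsilon$ is a small
constant. For $|\xi|<1/2$ we have $h\approx h^2$. Thus
$F(s,x)=\psi((x-\gamma(s))/r)$ satisfies, where it is positive,
$$
 \tau(r)(\partial_s+L)F\ge c_1h-(c_2+6v)h^2\ge-c(1+v^2)h^3=-c(1+v^2)F .
$$
So $e^{c(1+v^2)s/\tau(r)}F(s,X_s)$, stopped when $|X_s-\gamma(s)|\ge r$, is a
submartingale. It starts at $1$ and vanishes when stopped, and $F\le1$.
\end{proof}

\begin{lemma}\label{Lchain}
There is $N$ with the following property. Let $M\ge1$, $0<\rho\le r$,
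$|x-y|\le Mr$ and $\tau(r)/M\le t\le M\tau(r)$. With $P^x$-probability at least
$c(M)(\rho/r)^N$ we have $X_t\in B(y,\rho)$, and up to time $t$ the process stays
within distance $r/M$ of the segment $[x,y]$.
\end{lemma}

\begin{proof}
Let $\rho_j=2^{-j}\varepsilon r$, with $\varepsilon=\varepsilon(M)\le1/(3M)$ so
small that $\sum_j\tau(\rho_j)\le\tau(r)/(2M)$. Let $n\ge0$ be the first index
with $\rho_n\le\rho$. Apply Lemma \ref{Ltube} with radius $\rho_0$ to the segment
from $x$ to $y$, run in time $t-\sum_{j=1}^n\tau(\rho_j)$. This costs a factor
$c(M)$. Then, for $j=1,\dots,n$, apply it with radius $\rho_j$ to the segment from
the current position to $y$, run in time $\tau(\rho_j)$. Here $v\le2$, so each
step costs a factor $c$.
\end{proof}

We write $\Pi_t$ and $L_0$ for the transition kernel and the generator of $Z$.

\begin{lemma}\label{Lav}
If $M\ge1$, $B=B(y,r)$ and $\tau(r)/M\le t\le M\tau(r)$, then for all $x$,
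$$
 c(M)^{-1}\,\Pi_{t/(2\Lambda)}(x,B)\le P_t(x,B)
 \le c(M)\,\Pi_{\Lambda t+\tau(r)}(x,B).
$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$. Let $\varphi(x)=\exp(-K|x-y|^2/r^2)$.
By Lemma \ref{Ltube} we can choose $K$ so that $\varphi\le cP_s(\cdot,B)$ and
$\varphi\le c\,\Pi_s(\cdot,B)$ for $\tau(r)/(2M)\le s\le M\tau(r)$. Also
$\ind_B\le e^K\varphi$. The inequality
$$
 \Delta_wF+2\bigl(1\wedge K|w|^2/r^2\bigr)F\ge0
$$
holds for $F=\varphi$, by the inequality of arithmetic and geometric means. It
passes to $F=\Pi_s\varphi$, because $\Pi_s$ is a convolution. Integrating it with
respect to $a(x,w)\nu(dw)$ and using \eqref{mom} we obtain
$$
 \Lambda^{-1}L_0F-cF/\tau(r)\le LF\le\Lambda L_0F+cF/\tau(r).
$$
Hence $e^{-cs/\tau(r)}\Pi_{\Lambda(t-s)}\varphi(X_s)$ is a supermartingale and
$e^{cs/\tau(r)}\Pi_{(t/2-s)/\Lambda}\varphi(X_s)$ is a submartingale. We conclude
that
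$$
 P_t(x,B)\le cP_t\varphi(x)\le c\,\Pi_{\Lambda t}\varphi(x)
 \le c\,\Pi_{\Lambda t+\tau(r)}(x,B),
$$
and that
$P_t(x,B)\ge cP_{t/2}\varphi(x)\ge c\,\Pi_{t/(2\Lambda)}\varphi(x)
\ge c\,\Pi_{t/(2\Lambda)}(x,B)$.
\end{proof}

\section{Caloric functions}\label{s:H}

The assumptions of Theorem \ref{T1} are in force here and in Section \ref{s:pf}.
For $z=(t,x)$ let
$$
 Q(z,r)=(t-\tau(r),t]\times B(x,r),\qquad
 Q^-(z,r)=(t-3\tau(r),t-2\tau(r))\times B(x,r).
$$

\begin{lemma}\label{L1}
Let $M\ge2$, $\tau=\tau(r)$, and suppose that $\beta<2$ or $r\le M$. There is
$K=K(M)$ such that every $u\ge0$ caloric in $(t-M\tau,t]\times B(x,Kr)$ satisfies
$$
 \int_{t-M\tau}^{t-\tau/M}\int_{B(x,Mr)}u\le c(M)\,\tau r^d\,u(t,x).
$$
\end{lemma}

\begin{proof}
Take $\varepsilon$ and $y_0$ from Lemma \ref{Lnu}, and let $w\in B(x,Mr)$. Let
$\gamma$ go linearly from $x$ to $w-y_0$ in time $\tau/M$ and then stay there. Let
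$\sigma$ be the first $s$ with $|X_s-\gamma(s)|\ge\varepsilon r$. For
$\tau/M<s<\sigma$, jumps to the points of $B(w,\varepsilon r)$ have intensity at
least $\varepsilon r^{-d}/(\Lambda\tau)$, and such a jump can occur only at time
$\sigma$. The L\'evy system gives
$$
 u(t,x)\ge\frac{\varepsilon r^{-d}}{\Lambda\tau}
 \int_{\tau/M}^{M\tau}P^x(\sigma>s)\int_{B(w,\varepsilon r)}u(t-s,w')\,dw'\,ds .
$$
By Lemma \ref{Ltube}, $P^x(\sigma>s)\ge c(M)$. Finally, $B(x,Mr)$ is covered by
$c(M)$ balls $B(w,\varepsilon r)$.
\end{proof}

If $\beta=2$ and $r$ is large, jumps of length $r$ are too rare for this argument.
We then reduce the problem to second order equations. For $\lambda\in(0,1)$ put
$\mathcal M(H)=\inf\{\operatorname{tr}(AH):\lambda I\le A\le\lambda^{-1}I\}$. We
quote the following fact.

\medskip\noindent
(F) {\it Let $f$ be smooth and compactly supported in
$(t-3r^2,t-\frac32r^2)\times B(x,r)$, with $0\le f\le1$ and
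$\int f\ge\theta r^{d+2}$. Then the problem $\partial_sv=\mathcal M(D^2v)+f$,
$v(t-3r^2,\cdot)=0$, has a nonnegative solution
$v\in C_b^{1,2}([t-3r^2,t]\times\R)$, and $v\ge c(\lambda,\theta)r^2$ on
$(t-r^2,t]\times B(x,2r)$.}

\medskip\noindent
Existence is the Evans--Krylov theorem \cite[Chapter 6]{K1}. The lower bound is
the Krylov--Safonov estimate in its occupation time form; see \cite{K2,Lin}.

\begin{lemma}\label{Lgrow}
There are $K$ and $c_0\in(0,1)$ such that for all $z=(t,x)$ and $r>0$ the
following holds. If $u\ge0$ is caloric in $(t-K\tau(r),t]\times B(x,Kr)$ and
$u\ge1$ on at least a half of $Q^-(z,r)$, then $u\ge c_0$ on $Q(z,r)$.
\end{lemma}

\begin{proof}
If $\beta<2$ or $r\le3$, use Lemma \ref{L1} with $M=3$. Let $\beta=2$ and $r>3$.
By \eqref{A3} with radius $|y|/2$, $\nu(y)$ decays faster than any power. Let
$\eta(w)=c(1+|w|^2)^{-(d+1)/2}$ be a probability density. For $v\in C^2_b(\R)$,
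Taylor's formula gives
$$
 L(\eta*v)(\xi)=\int\eta(\xi-w)\operatorname{tr}\bigl(A(\xi,w)D^2v(w)\bigr)\,dw,
$$
where
$$
 A(\xi,w)=\frac12\int\!\!\int_{-1}^1(1-|s|)\,
 \frac{\eta(\xi-w+sy)}{\eta(\xi-w)}\,yy^{T}\,ds\;a(\xi,y)\,\nu(dy).
$$
The quotient lies between $c^{-1}(1+|y|)^{-d-1}$ and $c(1+|y|)^{d+1}$. By
\eqref{mom} and the decay of $\nu$ we get $\lambda I\le A\le\lambda^{-1}I$ with a
constant $\lambda$. Thus
\begin{equation}\label{pucci}
 L(\eta*v)\ge\eta*\mathcal M(D^2v).
\end{equation}

Let $z'=(t',x')\in Q(z,r)$, and take $f$ and $v$ as in (F). Convolutions act on
the space variable. Since $(\eta*v)(z')\ge c_1(\theta)r^2$, Dynkin's formula and
\eqref{pucci} yield
\begin{equation}\label{occ}
 c_1r^2\le E^{z'}\int_0^{3r^2}(\eta*f)(V_s)\,ds .
\end{equation}
The right side is continuous in $f\in L^1$, so $f$ need not be smooth. We take
$$
 f(s,w)=\int_1^2\ind_G(s-s',w)\,ds',\qquad G=Q^-(z,r)\cap\{u\ge1\};
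$$
then $\theta$ depends only on $d$.

Choose $M\ge2$ with $\int_{|w|\ge M}\eta\le c_1/12$. Let $\sigma$ be the exit time
of $X$ from $B(x',Kr/2)$. For large $K$, \eqref{exit} gives
$P^{x'}(\sigma\le3r^2)\le c_1/12$. Hence \eqref{occ} implies
$$
 cr^2\le E^{z'}\int_0^{3r^2\wedge\sigma}\int_{B(X_s,M)}f(t'-s,w)\,dw\,ds .
$$
If $K$ is large, Lemma \ref{L1} with radius $1$ bounds the inner integral by
$cu(V_s)$. Since $E^{z'}[u(V_s);\,s<\sigma]\le u(z')$, we obtain $u(z')\ge c_0$.
\end{proof}

\begin{lemma}\label{Lhol}
There is $\gamma>0$ such that if $0\le u\le1$ everywhere and $u$ is caloric in
$Q(z,R)$, then the oscillation of $u$ on $Q(z,r)$ is at most $c(r/R)^\gamma$ for
$r\le R$.
\end{lemma}

\begin{proof}
Let $z=(t,x)$, $\lambda=1-c_0/4$ and $Q_k=Q(z,\theta^kR)$, with a small $\theta$
chosen below. We construct nested intervals $[m_k,M_k]\supset u(Q_k)$ of length
$\lambda^k$, starting from $[0,1]$.

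Given the first $k+1$ intervals, put $r=\theta^{k+1}R$ and
$D=(t-K\tau(r),t]\times B(x,Kr)$. For small $\theta$ we have
$D\subset Q(z,\theta^kR/2)$. One of the functions $2\lambda^{-k}(u-m_k)$ and
$2\lambda^{-k}(M_k-u)$ is at least $1$ on a half of $Q^-(z,r)$. Call it $w$. Then
$w\ge0$ on $Q_k$, $w\ge-2\lambda^{-j}$ on $Q_{k-j}$, and $w\ge-2\lambda^{-k}$
everywhere. By \eqref{exit}, for $z'\in Q_{k+1}$,
\begin{align*}
 E^{z'}w_-(V_{\sigma_D})
 &\le\sum_{j=0}^k2\lambda^{-j-1}P^{z'}\bigl(|X_{\sigma_D}-x|\ge\theta^{k-j}R\bigr)\\
 &\le c\sum_{j\ge0}\bigl(\theta^{\alpha\wedge\beta}/\lambda\bigr)^{j+1}\le c_0/2,
\end{align*}
if $\theta$ is small. The function $z'\mapsto E^{z'}w_+(V_{\sigma_D})$ is
nonnegative, caloric in $D$ and not smaller than $w$. By Lemma \ref{Lgrow} it is
at least $c_0$ on $Q_{k+1}$. So $w\ge c_0/2$ there, which gives the next interval.
\end{proof}

\section{Proofs of main results}\label{s:pf}

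\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $x=0$. Fix $z^*\in[4\tau,5\tau]\times B(0,r)$. By Lemma
\ref{Lchain} with $M=5$,
\begin{equation}\label{spread}
 u(z^*)\ge c(\rho/r)^N\inf_{B(x_0,\rho)}u(t_0,\cdot),
 \qquad 0<t_0\le3\tau,\ |x_0|\le3r/2,\ \rho\le r/4 .
\end{equation}
Let $D=(\tau/2,2\tau]\times B(0,3r/2)$. For $z\in D$ let $\rho(z)$ be the largest
$\rho\le r/4$ with $Q(z,\rho)\subset D$, and put
$S=\sup_D(\rho(z)/r)^Nu(z)$. It suffices to prove that $S\le cu(z^*)$.

Choose $z_0=(t_0,x_0)\in D$ with $(\rho(z_0)/r)^Nu(z_0)\ge S/2$. Fix
$\kappa\le1/2$ such that $\tau(\kappa s)\le\tau(s)/2$ for all $s$, and let
$\rho=\kappa\rho(z_0)/4$. On $Q(z_0,4\rho)$ we have $\rho(z)\ge\kappa\rho(z_0)$,
hence $u\le2\kappa^{-N}u(z_0)$. Define
$$
 u_1(z)=E^z\bigl(u\ind_{Q(z_0,4\rho)}\bigr)\bigl(V_{\sigma_{Q(z_0,\rho)}}\bigr).
$$
By the L\'evy system, $0\le u-u_1\le\Lambda J$ on $Q(z_0,\rho)$, where
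$$
 J=\int_{t_0-\tau(\rho)}^{t_0}\int_{|w-x_0|\ge4\rho}u(s,w)\,\nu^*(w)\,dw\,ds,
 \qquad \nu^*(w)=\sup_{\xi\in B(x_0,\rho)}\nu(w-\xi).
$$

Suppose that $\Lambda J\le u(z_0)/2$. Then $u_1(z_0)\ge u(z_0)/2$, and
$0\le u_1\le2\kappa^{-N}u(z_0)$ everywhere. Lemma \ref{Lhol} gives
$u\ge u_1\ge u(z_0)/4$ on $\{t_0\}\times B(x_0,c\rho)$. Now \eqref{spread} yields
$S\le cu(z^*)$.

Suppose that $\Lambda J>u(z_0)/2$. Let $x_1\in B(x_0,\rho)$ and let $\sigma$ be
the exit time of $X$ from $B(x_0,3\rho)$. If $|w-x_0|\ge4\rho$ and
$\xi\in B(x_0,\rho)$, then by \eqref{A2} we have
$\nu(w-\cdot)\ge\delta\nu(w-\xi)$ on a ball of radius $\delta\rho$ inside
$B(x_0,2\rho)$. Hence Lemma \ref{Ltube} gives
$$
 E^{x_1}[\nu(w-X_s);\,\sigma>s]\ge c\,\nu^*(w),\qquad
 \tau(\rho)\le s\le2\tau(\rho).
$$
By the L\'evy system, $u(t_0+\tau(\rho),x_1)\ge cJ\ge cu(z_0)$. Again
\eqref{spread} yields $S\le cu(z^*)$.
\end{proof}

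In the next two lemmas $B=B(y,r)$, $t=\tau(r)$, and $f\ge0$ is a bounded Borel
function vanishing outside $B$. Put $u(s,x)=P_sf(x)$ for $s\ge0$ and $u(s,x)=0$
for $s<0$. By the strong Markov property, $u$ is caloric in $(0,\infty)\times\R$
and in $\mathbb{R}\times(\R\setminus\bar B)$.

\begin{lemma}\label{Lloc}
{\rm (a)} Let $x,x'\in\bar B(y,6r)$, $s\ge0$ and $s+t\le s'\le5t$. If $s\ge t/2$
or $|x-y|\ge2r$, then $P_sf(x)\le cP_{s'}f(x')$.

{\rm (b)} With $N_0=0$ for $\beta<2$ and $N_0=N$ for $\beta=2$,
$$
 \int_0^t\int_{B(y,2r)}P_sf(w)\,dw\,ds\le c\,t\,r^d(1\vee r)^{N_0}P_{2t}f(y).
$$
\end{lemma}

\begin{proof}
(a) Take $\rho=cr\le r/4$ with $\tau(\rho)\le t/10$. Then $u$ is caloric in
$(s-\tau(\rho),s+4\tau(\rho)]\times B(x,2\rho)$. Theorem \ref{T2} gives
$u(s+3\tau(\rho),\cdot)\ge cu(s,x)$ on $B(x,\rho)$. Conclude by Lemma
\ref{Ltube}.

(b) If $\beta<2$ or $r\le2$, apply Lemma \ref{L1} at $(2t,y)$ with $M=2$.
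Otherwise cover the domain of integration by $ctr^d$ sets $[k,k+1]\times B(w,1)$
with $0\le k<t$ and $w\in B(y,2r)$. By Lemma \ref{L1} with radius $1$, the
integral of $u$ over such a set is at most $c\inf_{B(w,1)}u(k+2,\cdot)$. By Lemma
\ref{Lchain} this is at most $cr^Nu(2t,y)$.
\end{proof}

\begin{lemma}\label{Lkey}
We have $P_sf(x)\le c\,P_{3t}(x,B)\,P_{2t}f(y)$ for $s=t$ and all $x$. If
$|x-y|>6r$, this holds for all $s\le t$.
\end{lemma}

\begin{proof}
For $|x-y|\le6r$ use Lemmas \ref{Lloc}(a) and \ref{Ltube}. Let $|x-y|>6r$ and let
$T$ be the hitting time of $\bar B(y,6r)$. Then
$P_sf(x)=E^x[P_{s-T}f(X_T);\,T\le s]$. By Lemma \ref{Lloc}(a), the event
$|X_T-y|\ge2r$ contributes at most $cP_{2t}f(y)P^x(T\le t)$. By the L\'evy system,
the remaining part is at most
\begin{equation}\label{direct}
 \Lambda\int_0^s\int_{B(y,2r)}P_{s-v}f(w)\,E^x[\nu(w-X_v);\,T>v]\,dw\,dv .
\end{equation}
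For $|\xi-y|>6r$ put $n(\xi)=\nu(B(y-\xi,3r))$. By \eqref{A2}, or by \eqref{A3} if
$\beta=2$ and $r\ge1$,
$$
 \nu(w-\xi)\le c\,r^{-d}(1\vee r)^{-N_0}\,n(\xi),\qquad w\in B(y,2r).
$$
Starting from $\xi$, the process stays in $B(\xi,r)$ up to time $t$ with
probability at least $c$. While there, it jumps into $B(y,4r)$ at rate at least
$n(\xi)/\Lambda$. Hence $t\,n(\xi)\le cP^\xi(T\le t)$, and so
$$
 t\,E^x[n(X_v);\,T>v]\le cP^x(T\le2t),\qquad v\le t .
$$
By Lemma \ref{Lloc}(b), \eqref{direct} is at most $cP_{2t}f(y)P^x(T\le2t)$.
Finally, $P^x(T\le2t)\le cP_{3t}(x,B)$ by the strong Markov property and Lemma
\ref{Ltube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Existence.} Take points $x_n$ with $|x_n|\to\infty$ and let
$$
 m_n=b_n\int_0^\infty e^{-s/n}P_s(x_n,\cdot)\,ds,
$$
where $b_n$ is such that $m_n(B(0,1))=1$. Then $m_nP_t\le e^{t/n}m_n$. With Lemma
\ref{Ltube} this shows that $m_n(B(0,R))$ is bounded for each $R$. Let $m\ne0$ be
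a vague limit point. By Lemma \ref{Lhol}, $P_tf$ is continuous for bounded $f$, so
$mP_t\le m$. Hence $mP_t$ decreases, as $t\to\infty$, to a Radon measure $W$,
which is invariant by dominated convergence. We have to show that $W\ne0$.

Let $0\le f\in C_c(B)$, $B=B(0,r)$ and $t=\tau(r)$. For large $n$, Lemma
\ref{Lkey} gives
\begin{align*}
 m_n(f)&\le b_n\int_0^tP_sf(x_n)\,ds+m_n(P_tf)\\
 &\le cP_{2t}f(0)\bigl(b_n\,t\,P_{3t}(x_n,B)+m_nP_{3t}(B)\bigr).
\end{align*}
By Lemma \ref{Ltube}, $P_{3t}(x_n,B)\le cP_s(x_n,B)$ for $4t\le s\le5t$. So the
bracket is at most $cm_n(B)$ if $n\ge t$. Passing to the limit and using Lemma
\ref{Lloc}(a) we get
$$
 m(f)\le cP_{2t}f(0)\,m(\bar B)\le c\,m(P_{3t}f).
$$
The constant does not depend on $r$. Letting $r\to\infty$ we obtain $m\le cW$.

{\it Doubling and uniqueness.} Let $W\neq0$ be any invariant Radon measure, and
let $B$, $t$, $f$ be as in Lemma \ref{Lkey}. By Lemma \ref{Ltube}, $W(B)>0$ and
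$W(B)=\int P_t(x,B)W(dx)\ge cW(B(y,2r))$. Integrating Lemma \ref{Lkey} we get
$W(f)\le cW(B)P_{2t}f(y)$. Lemma \ref{Lloc}(a) gives
$W(f)=W(P_{3t}f)\ge cW(B)P_{2t}f(y)$. Thus
\begin{equation}\label{profile}
 P_{2t}f(y)\approx W(f)/W(B).
\end{equation}
If $W'$ is another such measure, then \eqref{profile} for large $r$ shows that
$W(f)/W(g)\approx W'(f)/W'(g)$ for all nonzero $0\le f,g\in C_c$. So
$W\ge\kappa W'$ for some $\kappa>0$. Take the largest such $\kappa$. The measure
$W-\kappa W'$ is invariant. If it were nonzero, it would dominate a positive
multiple of $W'$, contradicting the choice of $\kappa$.

{\it Estimates.} We have $P_{4t}f(x)\ge P_t(x,B)\inf_BP_{3t}f$. Together with
Lemmas \ref{Lloc}(a), \ref{Lkey} and \eqref{profile}, this gives
\begin{equation}\label{two}
 P_tf(x)\le c\,P_{3t}(x,B)\frac{W(f)}{W(B)},\qquad
 P_{4t}f(x)\ge c^{-1}P_t(x,B)\frac{W(f)}{W(B)} .
\end{equation}
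The process $Z$ is admissible and preserves the Lebesgue measure, and $p_t$ is
continuous by \eqref{A1}. For $Z$ the inequalities \eqref{two} therefore read
\begin{equation}\label{twoZ}
 \begin{aligned}
 r_t^d\,p_t(y-x)&\le c\,\Pi_{3t}(x,B(y,r_t)),\\
 r_t^d\,p_{4t}(y-x)&\ge c^{-1}\,\Pi_t(x,B(y,r_t)).
 \end{aligned}
\end{equation}
In particular $p_t>0$, and $p_t(w)\approx r_t^{-d}$ for $|w|\le Mr_t$, with
constants depending on $M$. By this, Lemma \ref{Lav} and the semigroup property,
$$
 P_{3t}(x,B(y,r_t))\le c\,\Pi_{(3\Lambda+1)t}(x,B(y,r_t))
 \le c\,r_t^d\,p_{5\Lambda t}(y-x).
$$
By Lemma \ref{Lav} and the first inequality in \eqref{twoZ},
$$
 P_{t/4}(x,B(y,r_{t/4}))\ge c\,\Pi_{t/(8\Lambda)}(x,B(y,r_{t/4}))
 \ge c\,r_t^d\,p_{t/(24\Lambda)}(y-x).
$$
Insert these bounds in \eqref{two} and use the doubling property. For $f$
supported in $B(y,r_{t/4})$ we obtain
$$
 c^{-1}p_{t/(24\Lambda)}(y-x)\frac{W(f)}{W_t(y)}\le P_tf(x)
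 \le c\,p_{5\Lambda t}(y-x)\frac{W(f)}{W_t(y)} .
$$
Every $y$ has a neighborhood on which the two densities vary at most by the factor
$2$, and $W_t$ at most by the factor $c$. Covering $\R$ by countably many such
neighborhoods we get \eqref{main}.
\end{proof}

\begin{corollary}\label{C}
There are positive constants $C_1,\dots,C_4$ such that
$$
 C_1p_{C_2t}(y-x)\,dy\le P_t(x,dy)\le C_3p_{C_4t}(y-x)\,dy,\qquad t>0,\ x\in\R,
$$
if and only if $W$ has a density bounded away from $0$ and $\infty$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{main}. Conversely, the bounds and \eqref{profile}
show that $W(A)/W(B)$ is comparable with $|A|/|B|$ for $A\subset B=B(0,r)$,
uniformly in $r$. Compare $A$ with $B(0,1)$ and let $r\to\infty$.
\end{proof}

\section{Tempered and layered stable kernels}\label{s:ex}

Let $\|\cdot\|$ be a norm and let $\Gamma$ be $\R$ or a finite union of circular
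double cones with nonempty interiors. Let $q$ be bounded, nonincreasing and
positive near $0$. Consider
$$
 \nu(y)\approx|y|^{-d-\alpha}\,q(\|y\|)\,\ind_\Gamma(y).
$$
For $y\in\Gamma$ and $r\le|y|/2$, move $y$ by $r/2$ towards the origin, and then
by a small multiple of $r$ towards the axis of its cone. This gives a ball of
radius $cr$ in $B(y,r)\cap\Gamma$ on which $\|\cdot\|\le\|y\|-cr$. So \eqref{A2}
holds, and Theorems \ref{T1} and \ref{T2} apply in the following two cases.
\begin{itemize}
\item $q(s)=(1+s)^{-m}$ with $0\le m<2-\alpha$. Then $\beta=\alpha+m$.
\item $q(s+1)\le\theta q(s)$ for large $s$, with some $\theta<1$. Then $\beta=2$,
and the same ball gives \eqref{A3}. This covers $q(s)=e^{-s^b}$ with $b\ge1$,
$q=\ind_{(0,1)}$, and the relativistic stable process.
\end{itemize}

We turn to the negative results. In both examples $L$ is the sum of $L_0$ and a
jump operator of bounded total intensity. An admissible process is then obtained
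by adding jumps to $Z$ (\cite[Section 4.10]{EK}).

\begin{proof}[Proof of Theorem \ref{T3}(a)]
The process will be attracted to the hyperplane $x_2=0$ when $x_1$ is near a large
number $R$, and repelled from it elsewhere. Near the origin, a thin layer around
the hyperplane is then fed mostly by jumps from that distant region.

Choose $0<b<\alpha\wedge1$ and $\kappa$ with $\alpha-b<\kappa<1$. For
$z\in\mathbb{R}$ let $\langle z\rangle=(1+z^2)^{1/2}$, $v=\langle z\rangle^b$ and
$w=\langle z\rangle^{-\kappa}$. Let
$\cA g(z)=\frac12\int\Delta_yg(z)|y|^{-1-\alpha}dy$. As $b<\alpha$ and $\kappa<1$,
$$
 |\cA v|\le c\langle z\rangle^{b-\alpha},\qquad
 |\cA w|\le c\langle z\rangle^{-\kappa-\alpha}.
$$
Let $\cA_1$ be the part of $\cA$ with $|y|\ge K\langle z\rangle$. Let $\cA_2$ be
the part with $|z|/2\le|y|\le|z|$ if $|z|\ge K$, and zero otherwise. For large
$K$,
$$
 \cA_1v\ge c\langle z\rangle^{b-\alpha},\qquad
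 \cA_1w\le-c\langle z\rangle^{-\kappa-\alpha},\qquad
 \cA_2v\le-c\langle z\rangle^{b-\alpha}\ind_{\{|z|\ge K\}},
$$
the last by concavity of $s\mapsto s^b$. So for large $M$ the operator
$\cA^-=\cA+M\cA_1$ satisfies $\cA^-v\ge w$ and
$\cA^-w\le-\langle z\rangle^{-\kappa-\alpha}$. Take $C_0\ge1$ with $C_0w\ge\cA v$
on $[-K,K]$. Since $|C_0w-\cA v|\le c\langle z\rangle^{b-\alpha}$, there are
bounded Borel functions $k_1,k_2\ge0$ such that
$\cA^+=\cA+k_1(z)\cA_1+k_2(z)\cA_2$ satisfies $\cA^+v=C_0w$. This fixes $\Lambda$.

For $\rho\in(0,1)$ let $\cA_\rho^\pm$ have the coefficients of $\cA^\pm$ evaluated
at $(z/\rho,y/\rho)$. With $\ell(z)=(\rho^2+z^2)^{1/2}$ put
$$
 v_\rho=\ell^{\,b},\qquad w_\rho=\rho^{b-\alpha+\kappa}\ell^{-\kappa},\qquad
 f_\rho=\ell^{-\alpha}w_\rho .
$$
By scaling,
\begin{equation}\label{bar}
 \cA_\rho^+v_\rho=C_0w_\rho,\qquad \cA^-_\rho v_\rho\ge w_\rho,\qquad
 \cA^-_\rho w_\rho\le-f_\rho .
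\end{equation}
Note that $w_\rho\to0$ as $\rho\to0$, uniformly outside any neighborhood of $0$.

Let $R\ge10$ and $I=[R-1,R+1]$. Let $L$ act in the variable $x_2$ as $\cA^+_\rho$
if $x_1\in I$, and as $\cA_\rho^-$ otherwise. In the other variables it acts as
$\cA$. Constants below depend neither on $R$ nor on $\rho$, and $o(1)$ refers to
$\rho\to0$. Write $X^i$ for the coordinates of $X$ and put
$$
 U(x)=E^x\int_0^2\ind_{\{|X^1_s|\le1\}}f_\rho(X^2_s)\,ds .
$$
We compare $x=(R,\varepsilon,0,\dots,0)$ and $x'=(0,\varepsilon,0,\dots,0)$, where
$\varepsilon\in(0,1)$ is chosen below. Dynkin's formula applies to $v_\rho$ by
truncation, since $b<\alpha$.

Let $\sigma$ be the minimum of $1$ and the exit time of $X^1$ from $I$. By Lemma
\ref{Ltube}, $P^x(|X^2_\sigma|\ge1)\ge c_1$, independently of $\varepsilon$. Fix
$\varepsilon$ with $\varepsilon^b\le c_1/4$. For small $\rho$, \eqref{bar} gives
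$$
 C_0E^x\int_0^\sigma w_\rho(X_s^2)\,ds
 =E^xv_\rho(X^2_\sigma)-v_\rho(\varepsilon)\ge c_1/2 .
$$
The times with $|X_s^2|>1$ contribute $o(1)$. Before $\sigma$, the coordinate
$X^1$ jumps into $[-1/2,1/2]$ at rate at least $cR^{-1-\alpha}$. Suppose that
$X^2=z\in[-1,1]$ at that moment. By Lemma \ref{Ltube}, with probability at least
$c$ the process then moves by less than $\ell(z)/4$ during the time
$(\ell(z)/4)^\alpha$. This adds at least $cw_\rho(z)$ to the integral defining
$U$. Hence, for small $\rho$,
\begin{equation}\label{low}
 U(x)\ge cR^{-1-\alpha}.
\end{equation}

Next, by \eqref{bar} and since $|Lv|\le c$,
$$
 E^{x'}\int_0^2w_\rho(X^2_s)\,ds\le E^{x'}v_\rho(X^2_2)\le E^{x'}v(X_2^2)\le c .
$$
Let $0\le\psi\le1$ be a translate of a fixed smooth function, equal to $0$ on $I$
and to $1$ outside $(R-2,R+2)$. Dynkin's formula for $\psi(x_1)w_\rho(x_2)$ gives
$$
 E^{x'}\int_0^2\psi(X^1_s)f_\rho(X_s^2)\,ds
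 \le w_\rho(\varepsilon)+cE^{x'}\int_0^2w_\rho(X^2_s)\,ds\le c .
$$
Since $w_\rho=\ell^\alpha f_\rho$, and $w_\rho\to0$ away from $0$, it follows that
$$
 E^{x'}\int_0^2\psi(X^1_s)w_\rho(X^2_s)\,ds=o(1).
$$
Take a smooth $\varphi$ with $\ind_{[-1,1]}\le\varphi\le\ind_{[-2,2]}$. Then
$\cA\varphi\le c(\psi+R^{-1-\alpha})$. Dynkin's formula for
$\varphi(x_1)w_\rho(x_2)$ now yields
\begin{equation}\label{up}
 U(x')\le cR^{-1-\alpha}+o(1).
\end{equation}

The density $p_t$ is a product of one-dimensional densities, each comparable with
$t(t^{1/\alpha}+|z|)^{-1-\alpha}$. Hence \eqref{ratio} would imply
$U(x)\le C'R^{-1-\alpha}U(x')$, with $C'$ depending only on $C_1,C_2,C_3$ and
$\nu$. This contradicts \eqref{low} and \eqref{up} if $R$ is large and then $\rho$
is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Here \eqref{A1} holds with $\beta=2$, and so does \eqref{A2}. Fix $k$ with
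$d<k<d+\alpha+m-2$ and let $g(x)=(1+|x|^2)^{-k/2}$. Splitting the integral at
$|y|=|x|/2$ we get, for $|x|\ge1$,
$$
 L_0g(x)\le c|x|^{-k-2}+c|x|^{-d-\alpha-m}\le c|x|^{-k-2}.
$$
Let $G_x$ be the set of $y$ with $1\le|y|\le2$ and
$2(k+2)(x\cdot y)^2\le|x|^2|y|^2$. By Taylor's formula,
$\Delta_yg(x)\le-c|x|^{-k-2}$ for $y\in G_x$ and large $|x|$. As $d\ge2$, we have
$\nu(G_x)\ge c$. Put $a(x,y)=1+M\ind_{G_x}(y)$ with $M$ large. Then $Lg(x)\le0$
for $|x|\ge R_0$, with some $R_0\ge1$.

Consequently $X$ hits $\bar B(0,R_0)$ from $x$ with probability at most
$g(x)(1+R_0^2)^{k/2}$. This is bounded away from $1$ for $|x|\ge2R_0$, and the
mean exit time from $B(0,2R_0)$ is bounded. So the expected total time spent in
$A=B(0,1)$ is at most $cg(x)$. Thus, if $|x'|=r$ is large, there is
$t\in[r^2,2r^2]$ such that
$$
 P_t(x',A)\le c\,r^{-k-2}.
$$
By the local central limit theorem, $p_{C_3t}(y-x')\ge c(C_3)r^{-d}$ for $y\in A$.

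Now fix $t$ and let $|x|\to\infty$. The process may stay in $B(x,|x|/2)$, jump
into $B(0,1/2)$ during $(t-1,t)$, and then stay in $A$. By \eqref{exit}, the
L\'evy system and Lemma \ref{Ltube}, $P_t(x,A)\ge c\,\nu(x)$ for large $|x|$, with
$c$ independent of $t$. Since $\nu$ is regularly varying at infinity,
$p_s(x)/\nu(x)\to s$ for every $s>0$ (see \cite{KS2}). Therefore \eqref{ratio}
would give
$$
 \nu(x)\le C'\,r^2\nu(x)\cdot r^d\cdot r^{-k-2}=C'r^{d-k}\nu(x),
$$
with $C'$ independent of $r$. This is false for large $r$, because $k>d$.
\end{proof}

\end{document}
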